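\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cF{\mathcal F}
\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bc{\mathbf c}\def\be{\mathbf e}
\def\bg{\mathbf g}\def\bh{\mathbf h}\def\bu{\mathbf u}\def\bv{\mathbf v}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}\def\bzero{\mathbf 0}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Dual-Bounded Generation: Matching Minors and\\ a Dichotomy for Monotone Systems}
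\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal feasible vectors of many monotone systems over an integer box can be generated in quasi-polynomial time. The standard proof shows, separately for each class of inequalities, that there are not many more minimal infeasible vectors than maximal feasible ones. We prove that this property, dual-boundedness, has only one obstruction: a restriction equivalent to $\prod_{i=1}^k(x_{2i-1}+x_{2i})\le 0$ with $k$ large. In particular, a hypergraph of arbitrary rank with no large matching minor has quasi-polynomially many minimal transversals. This yields a dichotomy for all monotone constraint languages: under the non-uniform Exponential Time Hypothesis, dual-boundedness is necessary as well as sufficient for quasi-polynomial generation. We also prove a polynomial dual bound for polynomial inequalities of arbitrary degree, answering a question of Elbassioni, and show that determinantal inequalities are tractable in every dimension.
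\end{abstract}

\section{Introduction}

Let $\cC=\{\bx\in\ZZ^n:\bzero\le\bx\le\bc\}$ be an integer box and let $f_1,\dots,f_r:\cC\to\RR$ be non-decreasing. The solutions of the \emph{monotone system}
\begin{equation}\label{sys}
f_i(\bx)\le t_i\qquad(i\in[r])
\end{equation}
form an \emph{ideal} $\cD$, that is, a downward closed subset of $\cC$. Write $\cF$ for its set of maximal elements and $\cL$ for the encoding length of the system. We study the following problem.
\begin{description}
\item[GEN$(\cY)$:] \emph{Given $\cY\subseteq\cF$, output an element of $\cF\setminus\cY$, or report that there is none.}
\end{description}
For $\cA\subseteq\cC$, let $\cA^-$ be the ideal generated by $\cA$, and let $\cI(\cA)$ be the set of minimal elements of $\cC\setminus\cA^-$. Thus $\cI(\cF)$ consists of the minimal infeasible vectors. We write $\be^j$ for the $j$th unit vector, $\wedge$ and $\vee$ for the coordinatewise minimum and maximum, and $\log$ for the binary logarithm.

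A class of systems is \emph{dual-bounded} if $|\cI(\cF)|$ is at most quasi-polynomial in $\cL+|\cF|$. It is \emph{uniformly} dual-bounded if $|\cI(\cY)\cap\cI(\cF)|$ is at most quasi-polynomial in $\cL+|\cY|$ for all $\cY\subseteq\cF$. In the latter case GEN reduces to dualization \cite{BI95,GK99,BEGKM02}, which takes quasi-polynomial time \cite{FK96,BEGKM02}; see \cite{EGR26} for the best Boolean bound. Under the Exponential Time Hypothesis (ETH), dualization has no polynomial algorithm \cite{KKW26}. Quasi-polynomial time is therefore the right notion of tractability already for linear systems.

Bounds on $|\cI(\cY)\cap\cI(\cF)|$ have been obtained one class at a time:
\begin{itemize}
\item[(K1)] $rn|\cY|$ for linear inequalities \cite{BEGKM02};
\item[(K2)] $r|\cY|^{O(\log R)}$, for $|\cY|\ge2$, for supermodular functions with values in $\{0,\dots,R\}$ \cite{BEGK03};
\item[(K3)] $rsp(2|\cY|+1)^p$ for sums of $s$ products of at most $p$ univariate monotone functions \cite{KBEGM07}.
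\end{itemize}
Elbassioni \cite{E24} extended (K2) to real values, in terms of the least positive increment along a coordinate (the \emph{traction}). He also treated polynomials whose threshold is near an end of their range, and second-order cone and semidefinite inequalities of small dimension. All of these are sufficient conditions. Our aim is to determine exactly which classes are tractable.

There is an obvious obstruction. Over binary variables, the inequality
\begin{equation}\label{match}
(x_1+x_2)(x_3+x_4)\cdots(x_{2k-1}+x_{2k})\le0
\end{equation}
has $k$ maximal feasible vectors and $2^k$ minimal infeasible ones. To say when an ideal contains it, take vectors $\bb\le\bu$ in $\cC$ and disjoint two-element sets $P_1,\dots,P_k\subseteq[n]$. Let $\bu|S$ be the vector that agrees with $\bb$ on $S$ and with $\bu$ elsewhere. A \emph{selector} is a subset of $\bigcup_iP_i$ with at most one element in each $P_i$. These data form a \emph{matching minor of size $k$} of $\cD$ if
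\begin{equation}\label{minor}
\bu|P_i\in\cD\ \text{ for all }i\in[k],\qquad\text{and}\qquad \bu|S\notin\cD\ \text{ for all selectors }S.
\end{equation}
In other words, restricting $2k$ variables to two values each and fixing the others gives \eqref{match}. Let $\mu(\cD)$ be the largest size of a matching minor, or $0$ if there is none.

If $\cA\subseteq\{0,1\}^n$ consists of the complements of the edges of a hypergraph, then $\cI(\cA)$ is its family of minimal transversals. In this case $\mu(\cA^-)$ is the largest $k$ for which the matching $kK_2$ is a clutter minor.

\paragraph{Main results.}
\begin{itemize}
\item[(R1)] Matching minors are the only obstruction to dual-boundedness. Every non-empty ideal satisfies
\[
|\cI(\cF)|\le (N+1)^{9\mu(\cD)\log^2N},\qquad\text{where }N=2n|\cF|.
\]
The exponent is optimal up to a factor $O(\log^2N)$.
\item[(R2)] Given only a membership oracle for $\cD$, problem GEN$(\cY)$ can be solved in time $N^{O((\mu(\cD)+1)\log^2N)}$, where now $N=2n(|\cY|+1)$.
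\item[(R3)] The systems over any monotone constraint language are dual-bounded if and only if the single constraints have $\mu=\polylog(\cL)$. If so, GEN is solvable in quasi-polynomial time. If not, then under the non-uniform ETH it has no quasi-polynomial algorithm of any kind.
\item[(R4)] For sums of $s$ products of \emph{arbitrarily many} non-negative univariate monotone functions, $|\cI(\cY)\cap\cI(\cF)|=O(rs^3n^4|\cY|^4)$. This removes the exponent $p$ from (K3). It covers all polynomials with non-negative coefficients, with no dependence on the degree, the coefficients or the thresholds, and so answers question (O1) of \cite{E24}.
\item[(R5)] The minimal solutions of systems of inequalities $\det(A_0+\sum_jx_jA_j)\ge t$, with positive semidefinite matrices of any dimension, can be generated in incremental quasi-polynomial time.
\end{itemize}
Running times omit a factor polynomial in the bit length of $\bc$.

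The closest earlier results to (R1) concern hypergraphs with small edges. Graphs without a large induced matching have polynomially many maximal independent sets, by theorems of Farber \cite{F89}, Balas and Yu \cite{BY89} and Alekseev \cite{A07}. Yolov \cite{Y16} identified matching minors as the right notion for hypergraphs. For edges of size at most $p$ he proved a bound with exponent $(2p-3)2^{p-2}\mu$. This is polynomial for fixed $p$ and $\mu$, but gives nothing when the edges are large, and he showed that the key step of his proof fails in that case.

Our proof borrows two tools from learning theory: Littlestone's mistake trees \cite{L88}, and Pajor's count of shattered sets \cite{P85}, used for partial functions as in \cite{AHHM21}. The new step, which connects them, is in Lemmas~\ref{l:local} and~\ref{l:convert}. The hardness part of (R3) adapts the reduction of Lawler, Lenstra and Rinnooy Kan \cite{LLR80}.

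Section~\ref{s:app} lists applications. We prove (R1) and (R2) in Section~\ref{s:main}, and (R3), (R4) and (R5) in Sections~\ref{s:dich}, \ref{s:poly} and~\ref{s:det}.

\section{Some Applications}\label{s:app}

\paragraph{Hitting sets.} Consider hypergraphs whose matching minors have polylogarithmic size, with no bound on the edge sizes. By Theorem~\ref{t:main}, all their minimal transversals can be listed in time quasi-polynomial in the input alone. Hence any efficiently computable monotone cost can be minimized over their hitting sets in quasi-polynomial time.

\paragraph{Experimental design, networks and fair allocation.} Suppose that experiment $j$ has information matrix $A_j\succeq0$ and is run $x_j$ times. By (R5), the minimal designs that meet the D-criterion $\det(\sum_jx_jA_j)\ge t$ can be generated in incremental quasi-polynomial time. With reduced Laplacians we obtain the minimal subgraphs of a weighted graph whose weighted number of spanning trees is at least $t$. With diagonal matrices we obtain the minimal allocations of prescribed Nash social welfare considered in \cite{E24}.

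\paragraph{Mixtures of product distributions.} If the law of a random vector $\xi$ is a mixture of $s$ product distributions, then $\Pr[\xi\le\bx]$ is a sum of $s$ products of univariate monotone functions. By (R4), generating the maximal $\bx\in\cC$ with $\Pr[\xi\le\bx]\le t$ reduces in polynomial time to dualization. Independent coordinates and explicitly listed scenarios, studied in \cite{KBEGM07}, are the two extreme cases.

\section{Systems without Large Matching Minors}\label{s:main}

\begin{theorem}\label{t:main}
Let $\cA\subseteq\cC$ have $m\ge1$ elements, and put $N=2mn$ and $k=\mu(\cA^-)$. Then
\[
|\cI(\cA)|\le(N+1)^{9k\log^2N},
\]
and $\cI(\cA)$ can be computed in time $N^{O((k+1)\log^2N)}$.
\end{theorem}

For comparison, $k$ disjoint edges of size $n/k\ge2$ have $\mu=k$ and $(n/k)^k$ minimal transversals.

The proof needs some notation. Call $\bu\in\cC$ \emph{free} if $\bu\notin\cA^-$. Every vector above a free vector is free. For $\ba\in\cA$ and $j\in[n]$, let
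\[
\ba^{+j}=(a_1,\dots,a_{j-1},c_j,a_{j+1},\dots,a_n),\qquad
\ba^{-j}=(c_1,\dots,c_{j-1},a_j,c_{j+1},\dots,c_n).
\]
The \emph{weak split} $(\ba,j)$ has the two \emph{sides} $\ba^{+j}$ and $\ba^{-j}$. For $p\ne q$, the \emph{strong split} $(\ba,\{p,q\})$ has the two sides $\ba^{+p}$ and $\ba^{+q}$. There are $mn$ weak splits and at most $M:=mn^2$ strong ones. In both cases the meet of the two sides is $\ba$, so
\begin{equation}\label{sides}
\text{no free vector lies below both sides of a split.}
\end{equation}
A split with sides $\bg,\bh$ \emph{divides} $\bv$ if $\bv\wedge\bg$ and $\bv\wedge\bh$ are both free.

A \emph{weak tree at $\bu$} is a rooted binary tree whose nodes are labelled by free vectors, the root by $\bu$. Each internal node carries a weak split. If its label is $\bv$ and the split has sides $\bg,\bh$, then its two children are labelled $\bv\wedge\bg$ and $\bv\wedge\bh$. \emph{Strong trees} are defined in the same way with strong splits. A tree is \emph{complete} if all its leaves have the same depth. Let $\rk(\bu)$ be the largest depth of a complete weak tree at $\bu$, with $\rk(\bu)=-1$ if $\bu$ is not free. By \eqref{sides}, no split occurs twice on a path from the root, so $\rk(\bu)\le mn$.

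We show in turn that a large family $\cI(\cA)$ forces a deep weak tree, a deep strong tree, and a large matching minor.

\begin{lemma}\label{l:rank}
If $\rk(\bu)\le d$ with $d\ge0$, then at most $(N+1)^d$ elements of $\cI(\cA)$ lie below $\bu$. They can be listed in time $N^{O(d+1)}$.
\end{lemma}
\begin{proof}
Call a side $\bg$ of a weak split \emph{low} if $\rk(\bu\wedge\bg)\le d-1$. Every weak split has a low side, since otherwise $\rk(\bu)\ge d+1$. Suppose that $\bx\in\cI(\cA)$ lies below no low side. We claim that, for every $j$,
\begin{equation}\label{exc}
x_j=\max\bigl(\{0\}\cup\{a_j+1:\ba\in\cA,\ \ba^{-j}\text{ is low}\}\bigr).
\end{equation}
If $\ba^{-j}$ is low, then $\bx\not\le\ba^{-j}$, so $x_j\ge a_j+1$. Conversely, let $x_j>0$. By minimality, $\bx-\be^j\le\ba$ for some $\ba\in\cA$, and $x_j=a_j+1$ because $\bx$ is free. As $\bx\le\ba^{+j}$, the side $\ba^{+j}$ is not low. Hence $\ba^{-j}$ is low, which proves \eqref{exc}.

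So, with at most one exception, every element of $\cI(\cA)$ below $\bu$ lies below $\bu\wedge\bg$ for one of the at most $N$ low sides $\bg$. For $d=0$ these vectors $\bu\wedge\bg$ are not free, and only the exception remains. For $d\ge1$, induction gives the bound $1+N(N+1)^{d-1}\le(N+1)^d$.

Whether $\rk(\bv)\ge d$ can be decided from the definition by a recursion of depth $d$ and branching $N$. Thus we can find the low sides, test the candidate \eqref{exc}, and recurse, within the stated time.
\end{proof}

\begin{lemma}\label{l:local}
If a weak split divides $\bv$, then some strong split divides $\bv$.
\end{lemma}
\begin{proof}
By assumption there are free vectors $\bx,\bx'\le\bv$ such that $\bx\wedge\bx'$ is not free. Let $\by$ be a maximal non-free vector with $\bx\wedge\bx'\le\by\le\bv$. Suppose that $\by$ agrees with $\bv$ outside a single coordinate $j$. Since $\min\{x_j,x'_j\}\le y_j$, one of $\bx,\bx'$ then lies below $\by$, which is impossible.

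Hence $y_p<v_p$ and $y_q<v_q$ for some $p\neq q$. Choose $\ba\in\cA$ with $\by\le\ba$. By maximality, the vectors $\by+\be^p\le\bv\wedge\ba^{+p}$ and $\by+\be^q\le\bv\wedge\ba^{+q}$ are free. So $(\ba,\{p,q\})$ divides $\bv$.
\end{proof}

Applying Lemma~\ref{l:local} at the root of a weak tree may destroy everything below the root. We apply it at the bottom instead, where nothing can be destroyed, and then move the most frequent strong split to the top.

\begin{lemma}\label{l:convert}
Let $d\ge1$ and $D\ge0$. If there is a weak tree at $\bu$ of depth at most $d$ with at least $(2dM)^D$ leaves, then there is a complete strong tree of depth $D$ at $\bu$.
\end{lemma}
\begin{proof}
We use induction on $D$. For $D=0$ it suffices that $\bu$ is free. Let $D\ge1$, and let the weak tree have $\lambda\ge(2dM)^D\ge2$ leaves. A \emph{bottom node} is an internal node both of whose children are leaves. Each of the $\lambda-1$ internal nodes lies on a path from the root to a bottom node, and such a path has at most $d$ nodes. So there are at least $(\lambda-1)/d\ge\lambda/(2d)$ bottom nodes.

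By Lemma~\ref{l:local}, the label of each bottom node is divided by a strong split. Hence one strong split, with sides $\bg,\bh$ say, divides the labels of all nodes in a set $W$ of at least $(2dM)^{D-1}$ bottom nodes.

Keep only the paths from the root to $W$. Suppress every node that is left with one child, and discard its split. This gives a binary tree of depth at most $d$ with leaf set $W$. Label its root by $\bu\wedge\bg$, and recompute the other labels from the remaining splits. A node of $W$ with old label $\bv$ gets a label that is at least $\bv\wedge\bg$, and hence free. Every other label lies above the label of a leaf, so it is free too.

We thus have a weak tree at $\bu\wedge\bg$ with $|W|$ leaves, and likewise one at $\bu\wedge\bh$. By induction there are complete strong trees of depth $D-1$ at both vectors. Join them under a root labelled $\bu$.
\end{proof}

A set of strong splits is \emph{shattered at $\bu$} if, however we choose one side of each, the meet of $\bu$ and the chosen sides is free. Subsets of shattered sets are shattered.

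\begin{lemma}[cf.\ \cite{P85,AHHM21}]\label{l:pajor}
If there is a complete strong tree of depth $D$ at $\bu$, then at least $2^D$ sets are shattered at $\bu$.
\end{lemma}
\begin{proof}
For $D=0$ the empty set is shattered. For $D\ge1$, let the root carry the split $\sigma$. By induction, at least $2^{D-1}$ sets are shattered at the label of each child. All of them are shattered at $\bu$, and by \eqref{sides} none contains $\sigma$. If a set $\Sigma$ is counted for both children, then $\Sigma\cup\{\sigma\}$ is also shattered at $\bu$. This makes up for the double counting.
\end{proof}

In the Boolean case, the sets shattered at $\bc$ correspond to Yolov's expanded minor matchings, and the next lemma to \cite[Lemma~3.3]{Y16}.

\begin{lemma}\label{l:minor}
Let $k\ge1$ strong splits $(\ba^1,P_1),\dots,(\ba^k,P_k)$ form a set shattered at $\bc$. For $\pi\in P_1\times\dots\times P_k$, put $\bx^\pi=\bigwedge_i(\ba^i)^{+\pi_i}$. If an ideal $\cD$ contains $\cA$ and none of the vectors $\bx^\pi$, then $\mu(\cD)\ge k$.
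\end{lemma}
\begin{proof}
By definition, $x^\pi_j\le a^i_j$ for $j\ne\pi_i$. As $\bx^\pi$ is free, it follows that $x^\pi_j>a^i_j$ for $j=\pi_i$.

The pairs are disjoint. Indeed, suppose that $j\in P_i\cap P_{i'}$ with $i\neq i'$ and $a^i_j\le a^{i'}_j$. Choosing $\pi_{i'}=j$ and $\pi_i\ne j$ gives $a^{i'}_j<x^\pi_j\le a^i_j$, a contradiction.

Let $\bu=\bigvee_\pi\bx^\pi$. Put $b_j=a^i_j$ for $j\in P_i$, and $b_j=u_j$ for $j$ outside the pairs, so that $\bb\le\bu$. Then $\bu|P_i\le\ba^i\in\cD$. Given a selector $S$, choose $\pi$ with all $\pi_i\notin S$. Then $\bu|S\ge\bx^\pi\notin\cD$. Thus \eqref{minor} holds.
\end{proof}

\begin{proposition}\label{p:rank}
If no set of $k+1$ strong splits is shattered at $\bc$, then $\rk(\bc)\le9k\log^2N$.
\end{proposition}
\begin{proof}
Let $d=\rk(\bc)$. We may assume $d\ge1$, and then $k\ge1$ by Lemma~\ref{l:local}. Put $D=\lfloor d/\log(2dM)\rfloor$. A complete weak tree of depth $d$ has $2^d\ge(2dM)^D$ leaves. By Lemmas~\ref{l:convert} and~\ref{l:pajor}, at least $2^D$ sets are shattered at $\bc$. Each has at most $k$ elements, so $2^D\le(M+1)^k\le N^{2k}$. Since $d\le mn$, we have $2dM\le N^3$. Therefore
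\[
d<(D+1)\log(2dM)\le 3(2k\log N+1)\log N\le9k\log^2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k'$ be the least non-negative integer such that no $k'+1$ strong splits are shattered at $\bc$. Lemma~\ref{l:minor}, with $\cD=\cA^-$, gives $k'\le k$. So $k'$ can be found by exhaustive search in time $N^{O(k+1)}$. Now apply Proposition~\ref{p:rank} and Lemma~\ref{l:rank} with $\bu=\bc$.
\end{proof}

For generation there is one more difficulty: $\cY^-$ may have large matching minors even though $\cD$ has none. Such a minor, however, exposes a new feasible vector.

\begin{theorem}\label{t:alg}
Let an ideal $\cD$ be given by a membership oracle, and put $N=2n(|\cY|+1)$. Then GEN$(\cY)$ can be solved deterministically in time $N^{O((\mu(\cD)+1)\log^2N)}$, without knowledge of $\mu(\cD)$.
\end{theorem}
\begin{proof}
It suffices to find a vector in $\cD\setminus\cY^-$ or to show that none exists. Indeed, raising the coordinates of such a vector one at a time, by binary search, gives an element of $\cF\setminus\cY$. If $\cY=\emptyset$, we test $\bzero$. Otherwise put $\cA=\cY$ and do the following for $k=1,2,\dots$.
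\begin{enumerate}
\item Search exhaustively for a set of $k$ strong splits shattered at $\bc$.
\item If one is found, query its $2^k$ vectors $\bx^\pi$, all of which lie outside $\cY^-$. If one of them is feasible, stop. Otherwise go on to $k+1$.
\item If none is found, compute $\cI(\cY)$ by Proposition~\ref{p:rank} and Lemma~\ref{l:rank}, query all its elements, and stop.
\end{enumerate}
Step~3 is conclusive because $\cD\setminus\cY^-$ is non-empty exactly when it contains an element of $\cI(\cY)$. By Lemma~\ref{l:minor}, we go on from $k$ to $k+1$ only if $\mu(\cD)\ge k$. Hence $k\le\mu(\cD)+1$ throughout, and the time bound follows.
\end{proof}

\section{A Dichotomy for Constraint Languages}\label{s:dich}

We first show that it is enough to bound $\mu$ for a single inequality.

\begin{lemma}\label{l:sys}
If $\cD=\cD_1\cap\dots\cap\cD_r$, where the $\cD_i$ are ideals with $\mu(\cD_i)\le\mu_0$, then $\mu(\cD)\le4\mu_0+8\ln r$.
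\end{lemma}
\begin{proof}
Take a matching minor of $\cD$ of size $k>4\mu_0$, and identify the $k$-element selectors with $\{0,1\}^k$. For some $i$, at least $2^k/r$ of these selectors satisfy $\bu|S\notin\cD_i$. If they realize all $2^{|J|}$ patterns on a set $J\subseteq[k]$, then the pairs indexed by $J$ form a matching minor of $\cD_i$, so $|J|\le\mu_0$. The Sauer--Shelah lemma \cite{S72} and Hoeffding's inequality now give
\[
2^k/r\le\sum_{j\le\mu_0}\binom kj\le2^ke^{-k/8}.\qedhere
\]
\end{proof}

A \emph{monotone constraint language} $\Gamma$ is a set of binary strings, called constraints. Each constraint specifies a box, whose top vector is written in binary, and an ideal of that box. Membership in the ideal must be decidable in polynomial time from the string.

A \emph{$\Gamma$-system} over $\cC$ is a list of constraints of $\Gamma$, each applied to a tuple of arguments. An argument is a constant or an expression $\alpha+\beta x_j$ with $\alpha,\beta\in\ZZ_+$. The arguments must stay inside the box of the constraint, and no variable may occur twice in one tuple. For Boolean languages, the arguments are simply variables and the constants $0,1$. Let $\mu_\Gamma(\cL)$ be the largest value of $\mu$ among constraints of length at most $\cL$.

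By the \emph{non-uniform ETH} we mean the following statement: there is $\delta>0$ such that, for all large $h$, deciding satisfiability of 3-CNF formulas in $h$ variables needs circuits of size $2^{\delta h}$.

\begin{theorem}\label{t:dich}
For a monotone constraint language $\Gamma$, consider the statements:
\begin{itemize}
\item[(a)] $\mu_\Gamma(\cL)\le\polylog(\cL)$;
\item[(b)] $\Gamma$-systems are dual-bounded;
\item[(c)] GEN$(\cY)$ for $\Gamma$-systems is solvable in time quasi-polynomial in $\cL+|\cY|$.
\end{itemize}
Then (a) and (b) are equivalent, and they imply (c). Under the non-uniform ETH, all three are equivalent. Moreover, if a constraint together with a matching minor of size $k$ can be constructed in time $\poly(k)$, then GEN$(\cY)$ is NP-hard.
\end{theorem}
\begin{proof}
Applying a constraint to a tuple does not increase $\mu$. Indeed, by \eqref{minor}, every variable in a pair of a matching minor affects the constraint. It therefore occurs in exactly one argument, and the minor carries over to the original constraint. By Lemma~\ref{l:sys}, a $\Gamma$-system of length $\cL$ thus has $\mu(\cD)\le4\mu_\Gamma(\cL)+8\ln\cL$. So (a) implies (b) and (c), by Theorems~\ref{t:main} and~\ref{t:alg}.

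Now take a constraint of length at most $\cL$ with a matching minor of size $k$; note that $k\le\cL$. Use the argument $b_j+(u_j-b_j)z_j$, with $z_j$ binary, for each $j$ in a pair, and the constant $u_j$ elsewhere. The resulting \emph{gadget} has length $\poly(\cL)$, and it is violated exactly when each of its $k$ pairs of inputs contains a $1$. It has $|\cF|=k$ and $|\cI(\cF)|=2^k$. Hence (b) implies (a).

For hardness, let $\varphi$ be a 3-CNF formula in $h=k-1\ge2$ variables, with no repeated clause and no variable repeated in a clause. Introduce a binary variable $z_\lambda$ for each literal $\lambda$. Call $\bz$ \emph{full} if $z_v+z_{\bar v}\ge1$ for every variable $v$. We use the following copies of the gadget.
\begin{itemize}
\item For each variable $v$, one copy on the pairs $(z_v,0)$, $(z_{\bar v},0)$, and $(z_w,z_{\bar w})$ for $w\ne v$. It is violated exactly when $\bz$ is full and $z_v=z_{\bar v}=1$.
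\item For each clause, one copy on the pairs $(z_{\bar\lambda},0)$ for its literals $\lambda$, the pairs $(z_w,z_{\bar w})$ for the other variables $w$, and the pair $(1,1)$. It is violated exactly when $\bz$ is full and $z_{\bar\lambda}=1$ for all literals $\lambda$ of the clause.
\end{itemize}
A vector is feasible if and only if it is not full or it encodes a satisfying assignment. Let $\cY$ consist of the $h$ vectors that vanish on one pair $\{v,\bar v\}$ and equal $1$ elsewhere. These are maximal feasible, as $h\ge2$. Moreover, $\cY=\cF$ if and only if $\varphi$ is unsatisfiable. Given the gadget, this instance can be built in time $\poly(\cL)$, which proves the last assertion.

Finally, assume (c). Hard-wiring a gadget with $k=\mu_\Gamma(\cL)$ gives circuits of size quasi-polynomial in $\cL$ for formulas in $k-1$ variables. Under the non-uniform ETH, this forces $k\le\polylog(\cL)$.
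\end{proof}

\begin{remark}\rm
Condition (a) is often easy to check. A linear inequality has $\mu\le1$. Indeed, each pair has an element whose lowering removes at least half of the excess $f(\bu)-t$, so two pairs would give a feasible selector.

For a supermodular $f$ with maximum $R$ and traction $\tau$, the excess $\delta(S)=f(\bu|S)-t$ is positive on selectors. It satisfies $\delta(S\cup\{p\})+\delta(S\cup\{q\})\le\delta(S)$ for every pair $\{p,q\}$ disjoint from $S$. So each pair can be used to halve it, and the last such step still lowers $f$ by at least $\tau$. Hence a minor of size $k\ge1$ has $2^{k-1}\le(R-t)/\tau$. This recovers quasi-polynomial generation for (K1), (K2) and the supermodular systems of \cite{E24}, although with larger exponents.
\end{remark}

\section{Sums of Products and Polynomial Inequalities}\label{s:poly}

For sums of products we can prove more than condition (a): the dual bound is both uniform and polynomial.

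\begin{theorem}\label{t:poly}
Let $f(\bx)=\sum_{H=1}^s\prod_{j=1}^nf_j^H(x_j)$, where all $f_j^H$ are non-negative and non-decreasing. Let $\cY\subseteq\cC$ consist of $m\ge1$ vectors with $f(\by)\le t$. Then $\cX=\{\bx\in\cI(\cY):f(\bx)>t\}$ satisfies
\[
|\cX|\le8s^3nm(nm+1)^3.
\]
\end{theorem}

Every element of $\cI(\cY)\cap\cI(\cF)$ violates one of the $r$ inequalities, so (R4) follows.

The proof starts with a double count of M\"obius coefficients, as in the intersection lemmas of \cite{BGKM04,KBEGM07,E24}. This isolates vectors that carry a large coefficient themselves. We then count those vectors one product at a time.

\begin{proof}
Each $\bx\in\cI(\cY)$ has $x_j\in\{0\}\cup\{y_j+1:\by\in\cY\}$. Restrict $\cC$ to this grid and round the vectors of $\cY$ down to it. They remain feasible and dominate the same grid points. After renaming the levels, we may thus assume that $c_j\le m$ for all $j$ and $1\le|\cY|\le m$. We also assume $\cX\ne\emptyset$.

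\medskip\noindent\emph{Step 1: choosing a sub-box.}
Let $\cX(\bz)$ and $\cY(\bz)$ be the sets of members of $\cX$ and $\cY$ that are $\ge\bz$. Put $\gamma(\bz)=1+\sum_j(c_j-z_j)\le nm+1$. Among all $\bz$ with $\cY(\bz)\neq\emptyset$, fix one that maximizes
\[
\Phi(\bz)=\frac{|\cX(\bz)|}{\gamma(\bz)\,|\cY(\bz)|}.
\]
Write $\gamma=\gamma(\bz)$, $\theta=t-f(\bz)\ge0$ and $K=2\gamma s$. Note that $\cX(\bz)\neq\emptyset$ and $\bz\notin\cX$.

Define $\Delta_j^H(z_j)=f_j^H(z_j)$, and $\Delta_j^H(i)=f_j^H(i)-f_j^H(i-1)$ for $i>z_j$. For $\bv\ge\bz$, let $w_H(\bv)=\prod_j\Delta_j^H(v_j)\ge0$ and $w=\sum_Hw_H$. We write $\bv<\bx$ when $\bv\le\bx$ and $\bv\ne\bx$. For $\bx\ge\bz$ we then have
\[
V(\bx):=f(\bx)-f(\bz)=\sum_{\bz<\bv\le\bx}w(\bv).
\]
Moreover, $V>\theta$ on $\cX(\bz)$ and $V\le\theta$ on $\cY(\bz)$.

\medskip\noindent\emph{Step 2: many vectors carry a large coefficient.}
If $\bz<\bv<\bx\in\cX$, then $\cY(\bv)\ne\emptyset$ by the minimality of $\bx$. Also $\gamma(\bv)\le\gamma-1$, so the choice of $\bz$ gives
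\[
\frac{|\cX(\bv)|}{|\cX(\bz)|}\le\Bigl(1-\frac1\gamma\Bigr)\frac{|\cY(\bv)|}{|\cY(\bz)|}.
\]
Multiplying by $w(\bv)$ and summing over these $\bv$, we obtain
\[
\frac1{|\cX(\bz)|}\sum_{\bx\in\cX(\bz)}\bigl(V(\bx)-w(\bx)\bigr)
\le\Bigl(1-\frac1\gamma\Bigr)\frac1{|\cY(\bz)|}\sum_{\by\in\cY(\bz)}V(\by)
\le\Bigl(1-\frac1{2\gamma}\Bigr)^2\theta.
\]
The summands on the left are non-negative. By Markov's inequality, at least a fraction $1/(2\gamma)$ of them are at most $(1-\frac1{2\gamma})\theta$; this also holds when $\theta=0$. For the corresponding vectors, $V(\bx)>\theta$ gives $w(\bx)>\theta/(2\gamma)$. Hence
\begin{equation}\label{heavy}
|\cX(\bz)|\le2\gamma\sum_{H=1}^s|\cX_H|,\qquad\text{where }\cX_H=\{\bx\in\cX(\bz):Kw_H(\bx)>\theta\}.
\end{equation}

\medskip\noindent\emph{Step 3: counting for one product.}
Fix $H$ and let $T(\bx)=\prod_jf_j^H(x_j)$. For $i>z_j$, define the ratio $\rho_j(i)=f_j^H(i)/f_j^H(i-1)\in[1,\infty]$, with $0/0=1$. Every $\bx\in\cX_H$ has $T(\bx)\ge w_H(\bx)>0$.

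Given $\bx\in\cX_H$, choose $j$ with $x_j>z_j$ for which $\rho_j(x_j)$ is least, and choose $\by\in\cY$ with $\bx-\be^j\le\by$. Then $\by\in\cY(\bz)$ and $x_j=y_j+1$. Charge $\bx$ to the pair $(\by,j)$. This pair determines $x_j$ and $\rho:=\rho_j(x_j)$, and $\rho>1$ because $w_H(\bx)>0$. We claim that each pair is charged at most $\max\{K^2,n\}$ times.

Suppose first that $\rho\le K+1$. To a charged $\bx$ assign the segment of points that agree with $\bx$ outside $j$ and have $j$th coordinate in $[z_j,y_j]$. Its total $w_H$-weight is $w_H(\bx)/(\rho-1)>\theta/K^2$. These segments are disjoint and lie between $\bz$ and $\by$, and at most one contains $\bz$. The others have total weight at most $V(\by)\le\theta$, so there are fewer than $K^2$ of them. Thus the pair is charged at most $K^2$ times.

Suppose now that $\rho>K+1$. Call a level $i>z_l$ of coordinate $l$ \emph{steep} if $\rho_l(i)\ge\rho$. By the choice of $j$, each $x_l$ is steep or equals $z_l$. We show that the intervals $(x_l,y_l]$, for $l\ne j$, together contain at most one steep level. If $\rho=\infty$ they contain none, since $f_l^H(x_l)>0$. If $\rho<\infty$, then
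\[
T(\by)=\frac{T(\bx)}{\rho}\prod_{l\ne j}\ \prod_{x_l<i\le y_l}\rho_l(i),
\]
so two steep levels would give $T(\by)\ge\rho T(\bx)>(K+1)T(\bx)$. This is impossible, because
\[
T(\by)\le T(\bz)+V(\by)\le T(\bx)+\theta\le(K+1)T(\bx).
\]
Now list $z_l$ and the steep levels of coordinate $l$ up to $y_l$. For $l\ne j$, the value $x_l$ is the largest entry of this list, except for at most one $l$, where it is the second largest. The lists depend only on $(\by,j)$, so the pair is charged at most $n$ times. This proves the claim.

\medskip
Consequently $|\cX_H|\le n|\cY(\bz)|\cdot4s^2(nm+1)^2$. By \eqref{heavy}, $\Phi(\bz)\le8s^3n(nm+1)^2$. Finally, $|\cX|=\gamma(\bzero)\,|\cY|\,\Phi(\bzero)\le(nm+1)\,m\,\Phi(\bz)$.
\end{proof}

\section{Determinantal Inequalities}\label{s:det}

We turn to the minimal solutions of $g(\bx)\ge t$ for a non-decreasing function $g$. Under $\bx\mapsto\bc-\bx$, they become the maximal elements of the ideal $\cD_{g,t}=\{\bx\in\cC:g(\bc-\bx)\ge t\}$.

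\begin{theorem}\label{t:det}
Let $g:\cC\to(0,\infty)$ be non-decreasing, and suppose that for all $\bx,\by\in\cC$,
\begin{equation}\label{both}
g(\bx\vee\by)+g(\bx\wedge\by)\ge g(\bx)+g(\by)\quad\text{and}\quad g(\bx\vee\by)\,g(\bx\wedge\by)\le g(\bx)\,g(\by).
\end{equation}
Let $B=\max\{1,\ln(g(\bc)/g(\bzero))\}$. Then $\mu(\cD_{g,t})\le\lceil\log B\rceil+2$ for every $t$.
\end{theorem}
\begin{proof}
Suppose that there is a matching minor with $\lceil\log B\rceil+3$ pairs. The set function $G(S)=g(\bc-(\bu|S))$ is non-decreasing and inherits both inequalities in \eqref{both}. We have $G(P_i)\ge t$ for all $i$, and $\delta(S):=\ln(t/G(S))>0$ for all selectors $S$. Also $\delta(\emptyset)\le B$.

If a pair $\{p,q\}$ is disjoint from a selector $S$, the second inequality gives $G(S\cup\{p\})\,G(S\cup\{q\})\ge t\,G(S)$. So adding one of $p,q$ to $S$ at least halves $\delta$. Using $\lceil\log B\rceil$ pairs in this way, we reach a selector $S$ with $\delta(S)\le1$.

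Put $\eta=e^{\delta(S)/2}\in(1,2)$. Each of the three unused pairs has an element $p_i$ with $G(S\cup\{p_i\})\ge\eta\,G(S)$. By the first inequality,
\[
G(S\cup\{p_1,p_2,p_3\})\ge(3\eta-2)\,G(S)\ge\eta^2G(S)=t.
\]
But $S\cup\{p_1,p_2,p_3\}$ is a selector, a contradiction.
\end{proof}

\begin{corollary}\label{c:det}
Consider a system of inequalities of the form $\det(A_0+\sum_jx_jA_j)\ge t$ over $\cC$, with rational data and positive semidefinite matrices. Its minimal solutions can be generated in incremental quasi-polynomial time.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:sys} and Theorem~\ref{t:alg}, it suffices to show that one inequality has $\mu=O(\log\cL)$. After scaling and rounding $t$ up, we may assume that the $d\times d$ matrices and $t$ are integral. Put $A(\bx)=A_0+\sum_jx_jA_j$, $\Lambda=1+\operatorname{tr}A(\bc)$ and $\epsilon=1/(2d\Lambda^d)$.

We perturb as in \cite{E24}, and let $g(\bx)=\det(A(\bx)+\epsilon I)$. The eigenvalues of this matrix lie in $[\epsilon,\Lambda]$. Hence $0\le g(\bx)-\det A(\bx)\le\epsilon d\Lambda^{d-1}<1$, so $g(\bx)\ge t$ is equivalent to the given inequality. Also $\ln(g(\bc)/g(\bzero))\le d\ln(\Lambda/\epsilon)=\poly(\cL)$.

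Write each matrix as a sum of positive semidefinite matrices of rank one. The Cauchy--Binet formula then shows that $g$ is a polynomial with non-negative coefficients, so $\partial_i\partial_jg\ge0$ on $\RR^n_+$. Further, with $Z=(A(\bx)+\epsilon I)^{-1}$, we have $\partial_i\partial_j\ln g=-\operatorname{tr}(ZA_iZA_j)\le0$. These two sign conditions give \eqref{both}, and Theorem~\ref{t:det} applies.
\end{proof}

\begin{remark}\rm
Diagonal matrices give products of affine functions. In \cite{E24} these are treated through the traction of their logarithm. That traction can be exponentially small in $\cL$, as for the single factor $1+2^{q}x_1+x_2$ with $q$ large. The proof above does not depend on it.

Inequality \eqref{match} marks the limits of the last two sections. Theorem~\ref{t:poly} does not extend to products of sums. By Theorem~\ref{t:dich}, generating the maximal solutions of systems with the reverse inequalities $\det(\cdot)\le t$ is NP-hard.
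\end{remark}

\section{Some Open Questions}

\begin{itemize}
\item[(Q1)] We have not removed the factor $\log^2N$ from Theorem~\ref{t:main}. Is $|\cI(\cA)|\le N^{O(k)}$? We do not know a polynomial bound even for fixed $k$.
\item[(Q2)] Does condition (a) of Theorem~\ref{t:dich} imply \emph{uniform} dual-boundedness? Theorem~\ref{t:alg} does not need it.
\item[(Q3)] The hardness in Theorem~\ref{t:dich} uses many constraints. For which languages is generation tractable for a single constraint?
\item[(Q4)] For which languages can GEN$(\cY)$ be solved in polynomial time?
\end{itemize}

\end{document}
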